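\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newcommand{\V}{\mathcal V}\newcommand{\E}{\mathcal E}\newcommand{\Ed}{\mathcal E^\dagger}
\newcommand{\R}{\mathcal R}\newcommand{\cO}{\mathcal O}\newcommand{\M}{\mathcal M}
\newcommand{\cF}{\mathcal F}\newcommand{\X}{\mathfrak X}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{The local monodromy theorem over Laurent series fields:\\ relative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
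\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. In the relative theory over $k((t))$, overconvergent $F$-isocrystals carry no derivation with respect to $t$. We prove that the absolutely irreducible ones nevertheless satisfy the local monodromy theorem, up to a twist. On curves, we prove semistable reduction along the special fiber for all of them.
\end{abstract}

\tableofcontents

\section*{Introduction}
Let $k$ be an algebraically closed field of characteristic $p$ and put $F=k((t))$. The rigid cohomology of an $F$-variety is a vector space over the Amice ring $\E$. Lazda and P\'al \cite{LP} built a theory over the bounded Robba ring $\Ed$ instead. Their reason was that $\Ed$ also embeds in the Robba ring $\R$, over which the local monodromy theorem of Andr\'e, Kedlaya and Mebkhout is available. This theorem is what produces Galois actions and conductors.

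The theory has two kinds of coefficients. The \emph{absolute} ones can be differentiated with respect to $t$, so the monodromy theorem applies to their fibers at once. Y.~Liu proved their semistable reduction, along the special fiber included \cite{Liu1}, and their overholonomicity \cite{Liu2}. The \emph{relative} ones have only an $\Ed$-linear connection. This is the setting in which Caro \cite{Caro} has constructed the six operations. For relative $F$-isocrystals, Lazda and P\'al proved finiteness of cohomology on curves. Liu \cite{Liu1} proved finiteness with compact supports and semistable reduction along horizontal divisors; his logarithmic extension stops at the generic fiber.

Over a point, a relative coefficient is an arbitrary $\varphi$-module over $\Ed$. So no monodromy theorem holds for all of them. We show that for irreducible objects, twisting by such a module is the only obstruction. Call a $\varphi$-module \emph{quasi-unipotent} if it becomes constant over the Robba ring of a finite extension of $F$. We use the Frobenius $t\mapsto t^q$, as in \cite{Caro}. The quasi-unipotent modules are then exactly those which underlie a $(\varphi,\nabla)$-module over $\R$ (see \ref{crit}).

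\begin{main}\label{A}
Let $X$ be a smooth geometrically connected $F$-variety and $E$ an overconvergent $F$-isocrystal on $X/\Ed$. Suppose that the associated isocrystal on $X/\E$ has only scalar endomorphisms, for instance that it is absolutely irreducible. If $\det E$ has finite order, then the fiber of $E$ at every closed point is quasi-unipotent. Without this condition on $\det E$, the same holds after a finite extension of $F$ and a twist by one $\varphi$-module of rank one.
\end{main}

\begin{main}\label{B}
Let $E$ be any overconvergent $F$-isocrystal on $X/\Ed$, with $X$ connected. If one fiber of $E$ is quasi-unipotent, then all of them are. If moreover $X$ is a smooth curve, then so are the groups $H^i_{\mathrm{rig}}(X/\Ed,E)$.
\end{main}

One cannot prove Theorem \ref{A} by supplying the missing derivation: there are objects with scalar endomorphisms of which no twist is absolute (see \ref{example}). Both theorems rest on the following one, stated precisely in \ref{ssr}.

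\begin{main}\label{C}
Let $E$ be any overconvergent $F$-isocrystal on a smooth curve $X/\Ed$. There is a finite cover of $X$ with a semistable model on which $E$, viewed over the Robba ring, is convergent along the components of the special fiber and unipotent at the nodes and at the punctures.
\end{main}

The statements of Theorems \ref{A} and \ref{B} are modelled on two results about local systems over $p$-adic fields: Petrov's theorem that geometrically irreducible ones are de Rham up to a twist \cite{Pet}, and the rigidity theorem of R.~Liu and Zhu \cite{LZ}. To prove Theorem \ref{C} we work at one valuation at a time. This is Kedlaya's strategy for semistable reduction (see \cite{KedFam}), and we rely on his results on differential equations without Frobenius structure. In mixed characteristic, relative monodromy theorems have recently been proved by Diao, Moon and Yao \cite{DMY} and by Du \cite{Du}; there the Galois action provides a derivation along the base. We do not treat the cohomology of varieties of dimension greater than one, nor other Frobenius lifts.

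\bigskip
The first chapter attaches to a $\varphi$-module $V$ the obstruction $\theta(V)$ to quasi-unipotence. It also proves the density lemma \ref{dense}, which replaces the missing derivation: pairs of points of an annulus identified by a power of Frobenius are Zariski dense.

In the second chapter we measure the ramification of $E$ at a point of the Berkovich curve, and we remove it by a finite cover (see \ref{point}). The main step is a variant of Tsuzuki's finite monodromy theorem \cite{Tsu} in which only the ramification along the curve is assumed bounded (see \ref{tsuzuki}). The third chapter passes from points to neighborhoods and proves Theorem \ref{C}.

In the fourth chapter we regard a semistable $E$ as a family of logarithmic connections on a fixed nodal curve, parametrized by an annulus. Frobenius and the density lemma force this family to be locally constant. Hence the classes $\theta(E_s)$ of the fibers come from global endomorphisms of $E$ (see \ref{key}). The last chapter deduces Theorems \ref{A} and \ref{B}.

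\subsection*{Notation}
Let $\V$ be the ring of integers of a finite extension $K$ of $W[1/p]$, where $W=W(k)$. Let $\pi$ be a uniformizer and $\sigma$ an automorphism of $\V$ lifting the $q$-power Frobenius. The rings $\E$, $\Ed$, $\R$ have coefficients in $K$, and $\sigma(t)=t^q$.

A \emph{coefficient} on $X$ is an overconvergent $F$-isocrystal $E$ on $X/\Ed$ in the sense of \cite{LP}. We write $\widehat E$ for its extension to $\E$ and $E_s$ for its fiber at a closed point $s$. We write $\End(E)$ for the $\varphi$-module of all horizontal endomorphisms. On a smooth curve, the cohomology of $E$ is finite dimensional and commutes with extension to $\E$; if the curve is proper, it satisfies Poincar\'e duality \cite[Chapter 3]{LP}.

Let $L=k((u))$ be finite and separable over $F$. We lift the inclusion by $t=u^eh_0(u)$ with $h_0\in 1+uW[[u]]$. Then $\sigma$ extends uniquely to $\Ed_L$ and $\R_L$. Put $\lambda=-e^{-1}\log h_0\in\R_L$. The relation $\sigma(t)=t^q$ gives
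\begin{equation}\label{lambda}
\log(\sigma(u)/u^q)=\sigma(\lambda)-q\lambda .
\end{equation}
We denote by $A$ an annulus $r<|u|<1$, where $r$ may be increased at will. Every finite extension of $F$ is contained in a separable extension of some $F_n=k((t^{1/q^n}))$. When we allow a finite extension, we allow $F$ to be replaced by $F_n$.

\section{Frobenius modules over the Robba ring}
\subsection{The obstruction class}

\begin{dfn}
A $\varphi$-module $V$ over $\R$ is \emph{quasi-unipotent} if $V\otimes\R_L\simeq D\otimes_K\R_L$ for some finite separable $L/F$ and some $\varphi$-module $D$ over $K$. A $\varphi$-module over $\Ed$ is quasi-unipotent if its extension to $\R$ is.
\end{dfn}

This property is unaffected by finite extensions of $F$. Indeed, $\sigma^n$ identifies $\R_{F_n}$ with $\R$, and $V\otimes\R_{F_n}$ with $\sigma^{n*}V\simeq V$. Everything in this chapter also applies over $\R_L$.

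\begin{empt}
Put $\Omega=\R\,dt$. For a $\varphi$-module $V$ over $\R$ or $\Ed$, let $H_\varphi(V)$ be the cokernel of $\varphi-1$ on $V\otimes\Omega$. Choose a connection $\nabla$ on $V\otimes\R$, and let $\varphi(\nabla)$ be the transport of $\sigma^*\nabla$ by Frobenius. The class
$$\theta(V)=[\varphi(\nabla)-\nabla]\in H_\varphi(\End V)$$
does not depend on $\nabla$. It vanishes exactly when some connection commutes with Frobenius. It is compatible with direct sums, and
$$\theta(V\otimes V')=\theta(V)\otimes1+1\otimes\theta(V'),\qquad \theta(\det V)=\operatorname{tr}\theta(V).$$
\end{empt}

\begin{lem}\label{crit}
$V$ is quasi-unipotent if and only if $\theta(V)=0$.
\end{lem}
\begin{proof}
Suppose $\theta(V)=0$ and choose a compatible connection. By the local monodromy theorem \cite[20.1.4]{KedBook}, some $V\otimes\R_L[\log t]$ has a horizontal basis. Its $K$-span is stable under $\varphi$. Since $\sigma(\log t)=q\log t$, the specialization $\log t\mapsto0$ commutes with Frobenius. It makes $V\otimes\R_L$ constant. Conversely, if $V\otimes\R_L$ is constant, then $\theta(V)$ dies over $\R_L$. We conclude by applying the trace $\R_L\to\R$, which commutes with $\sigma$.
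\end{proof}

\subsection{A density lemma}
Frobenius defines a semilinear map to $A$ from a smaller annulus. Consider pairs $(a,a')$ of points of $A$ with values in a finite extension of $K$. Let $\Sigma$ be the set of those such that, for some $n$, their first $n$ iterates are defined and $\sigma^n\circ a=\sigma^n\circ a'$.

\begin{lem}\label{dense}
No proper closed analytic subset of $A\times A$ contains $\Sigma$.
\end{lem}
\begin{proof}
Let $\zeta^{q^n}=1$. Since $L/F$ is separable, the map $\R\otimes_{\sigma^n,\R}\R_L\to\R_L$ given by $h\otimes g\mapsto h\sigma^n(g)$ is bijective. So a point $a$ near the boundary amounts to a pair $(t(a),\sigma^n\circ a)$, subject to a condition involving $t(a)$ only through $t(a)^{q^n}$. Hence there is $a'$ with $(a,a')\in\Sigma$ and $t(a')=\zeta t(a)$.

Let $h$ be an analytic function on $A\times A$ vanishing on $\Sigma$. The map $t$ is finite and flat from $A$ onto an annulus. Let $H(t,t')$ be the norm of $h$. For every $p$-power root of unity $\zeta$, the function $H(t,\zeta t)$ vanishes near the boundary, hence identically. For fixed $t$, the function $H(t,\cdot)$ thus has infinitely many zeros on one circle. So $H=0$, and then $h=0$. As $A\times A$ is quasi-Stein, this suffices.
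\end{proof}

\begin{prop}\label{sub}
A saturated sub-$\varphi$-module $V'$ of a quasi-unipotent $\varphi$-module $V$ over $\R$ is quasi-unipotent, and it is a direct summand.
\end{prop}
\begin{proof}
Write $V\otimes\R_L=D\otimes\R_L$. Then $V'$ defines an analytic map $g$ from $A$ to a Grassmannian of $D$. Since $\sigma^{n*}V'\simeq V'$, the subspace $g(a)$ depends only on $\sigma^n\circ a$. By \ref{dense}, $g$ is constant. So $V'\otimes\R_L=D'\otimes\R_L$ for a sub-$\varphi$-module $D'$ of $D$. The Dieudonn\'e--Manin theorem gives an equivariant projector onto $D'$. Its normalized trace is an equivariant projector from $V$ onto $V'$.
\end{proof}

The same argument shows that morphisms between constant modules are constant. So $D$ is functorial in $V$, and it carries an action of $\operatorname{Gal}(F^{\mathrm{sep}}/F)$ through a finite quotient.

\section{Ramification at a point of the Berkovich curve}
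In this chapter and the next, $E$ is a coefficient on a smooth geometrically connected curve $X$ with smooth compactification $\overline X$. Only convergence properties are involved, so we restrict scalars and suppose $\V=W$. Let $n$ be the rank of $E$.

A \emph{cover} of $X$ is its normalization in a finite Galois extension of $\overline F(X)$, descended to a finite extension of $F$. Let $C$ be the completion of $\overline F$, with $v(t)=1$ and $|c|=p^{-v(c)}$. Let $X^\an$ be the Berkovich curve over $C$. The letter $C'$ denotes a complete algebraically closed extension of $C$.

\subsection{Discs and annuli}

\begin{empt}
An \emph{elementary domain} over $C'$ is an open annulus or disc $\D=\{v(z)\in I\}$, where $I$ is a bounded open interval or has the form $(\alpha_1,\infty]$. Consider series $h=\sum_{i\geq0}\sum_jp^i[c_{ij}]z^j$ with $c_{ij}\in C'$, where $j\ge0$ in the case of a disc. Put
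$$v_{\rho,w}(h)=\inf_{i,j}\,\bigl(i+\rho v(c_{ij})+jw\bigr).$$
This is concave in $(\rho,w)$. Let $\mathcal B$ be the ring of series such that, for some $\rho>0$, it is bounded below for $w\in\rho I$. For such a series the lower bound is at least $-O(\rho)$ as $\rho\to0$. Hence $\mathcal B$ is weakly complete. Its reduction modulo $p$ is the ring of bounded functions on $\D$.

We make $\mathcal B$ a $W[[t]]$-algebra by $t\mapsto[t]$. The Witt vector Frobenius and $z\mapsto z^q$ define a lift $\varphi$ of the $q$-power map, and $v_{\rho,w}\circ\varphi=v_{q\rho,qw}$.

Let $K_\rho=K_\rho(C')$ be the completed fraction field of $W(\cO_{C'})$ for $v_{\rho,0}$. If $v(C'^\times)=\Q$ and $\rho$ is irrational, its value group is $\Z+\rho\Q$ and its residue field is that of $C'$.
\end{empt}

\begin{empt}\label{frames}
We only consider maps $\D\to X^\an$ which factor through an affine open $U\subset X$ whose regular functions are bounded on $\D$. On $U$, the coefficient $E$ is a finite projective module with connection and Frobenius over a ring of overconvergent functions. As in Monsky--Washnitzer theory, the map lifts to $\mathcal B$, and Taylor's formula identifies the pullbacks by any two lifts. We get a $(\varphi,\nabla)$-module $M$ over $\mathcal B[1/p]$.

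For $\rho$ in some interval $(0,\rho_1]$, it induces a differential module $M_\rho$ on the domain $v(z)\in\rho I$ over $K_\rho$. Let $p^{-f(\rho,w)}$ be its intrinsic generic radius of convergence at the Gauss point $v(z)=w$.

A morphism between elementary domains lifts by replacing the coefficients of its Laurent series by Teichm\"uller representatives. So $M_\rho$ can be pulled back along it without decreasing $\rho_1$.
\end{empt}

\begin{lem}\label{break}
There are $\rho_0>0$ and a bounded convex function $b\geq0$ on $I$ such that $f(\rho,\rho\alpha)=\rho\, b(\alpha)$ for $\rho\le\rho_0$. For $\rho\le\rho_1$ we have $f(\rho,\rho\alpha)\geq\rho\, b(\alpha)$.
\end{lem}
\begin{proof}
Embed $M$ as a summand of a free module and choose generators $e_j$. Then $f$ is the positive part of
$$\limsup_{m}\ \max_j\ -\tfrac1m\, v_{\rho,w}\bigl(z^m\partial_z^me_j/m!\bigr).$$
So $f$ is convex in $(\rho,w)$. It is bounded, because $z\partial_z$ acts through a bounded matrix.

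By the Frobenius structure, $M_\rho$ is the pullback of $M_{q\rho}$ by $z\mapsto z^q$ when $\rho$ is small. Pulling back by $z\mapsto z^p$ replaces $f$ by a number at most $\max(f/p,f-1)$, and exactly by $f/p$ if $f<p/(p-1)$ \cite[\S\S10.3, 10.4]{KedBook}. Hence $f$ tends to $0$ uniformly with $\rho$, and $f(\rho,w)=f(q\rho,qw)/q$ for small $\rho$.

By convexity, $f(\rho,\rho\alpha)/\rho$ is nondecreasing in $\rho$. Near $0$ it is also invariant under $\rho\mapsto\rho/q$, so it is constant there.
\end{proof}

\begin{dfn}
We say that $E$ is \emph{solvable on} $\D$ if $b=0$. For a disc, Dwork's transfer theorem shows that this means that $M_\rho$ is trivial for small $\rho$. We say that $E$ is \emph{solvable at} $y\in X^\an$ if it is solvable on every open disc, over any $C'$, whose image is $\{y\}$.
\end{dfn}

If $E$ is solvable at $y$, then it is solvable at the points above $y$ on any cover.

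\begin{lem}\label{transfer}
\begin{enumerate}[(a)]
\item If $E$ is solvable on $\D$, then it is solvable on every open disc mapping to $\D$.
\item If $\D$ is a disc and $b(\alpha)=0$, then $E$ is solvable on $\{v(z)>\alpha\}$.
\item If $E$ is solvable at the image of the Gauss point $v(z)=\alpha$, then $b(\alpha)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) follow from the transfer theorem. For (a), note that the lift of a map from a disc to an annulus lands in a disc $|z/[c]-1|<1$.

For (c), choose a rational point $\xi$ above the Gauss point, in an extension of $C'$. Then $[\xi]$ is a generic point of radius $p^{-\rho\alpha}$ over $K_\rho$. The disc $z=\xi(1+z')$, $|z'|<1$, maps to the Gauss point. So $M_\rho$ is trivial on the generic disc $z=[\xi](1+z')$.
\end{proof}

\subsection{Local systems of bounded ramification}
The discs in this section are in characteristic $p$, and we may suppose $v(C'^\times)=\mathbb R$. A local system on a disc is \emph{$\varepsilon$-trivial} if, over every complete algebraically closed extension of $C'$, it is trivial on each closed subdisc of radius $\varepsilon$. The next computation uses the differential form underlying Kato's refined Swan conductor \cite{Kato}.

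\begin{lem}\label{witt}
Let $\chi$ be an $\varepsilon$-trivial $\Z/p^m$-torsor on the closed unit disc, with $\varepsilon<1$. Then $\chi\bmod p$ is trivial on $|z|<\varepsilon^{1/p^{m-1}}$.
\end{lem}
\begin{proof}
1) For a Witt vector $a=(a_0,\dots,a_{m-1})$ of analytic functions, put
$$\|a\|=\max_j|a_j|^{p^{m-1-j}},\qquad \delta a=\sum_ja_j^{p^{m-1-j}-1}\,\frac{da_j}{dz}.$$
The first is an ultrametric norm. The second is additive and kills the image of the Frobenius $\mathsf F$.

Represent $\chi$ by $a\in W_m(C'\langle z\rangle)$. Modifying the components in turn by the image of $\mathsf F-1$, we may suppose that each $a_j$ is a polynomial whose exponents are prime to $p$.

We claim that $|\delta a|=\|a\|$. Multiplying by a Teichm\"uller constant, we reduce to $\|a\|=1$. Let $j$ be the first index with nonzero reduction $\bar a_j$. The $(m-1-j)$th power of the Cartier operator sends $\delta\bar a\,dz$ to $d\bar a_j$, which is nonzero. This proves the claim.

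2) Let $\xi$ be a generic point of the unit disc, so that $|\delta a(\xi)|=\|a\|$. On $|z-\xi|\le\varepsilon$ the torsor is trivial, so $a-a(\xi)=(\mathsf F-1)c$ there. The norm of the left side on this small disc is at most $\varepsilon\|a\|$. Indeed, when $\|a\|=1$, it vanishes modulo the elements of absolute value at most $\varepsilon$. Therefore $\|c\|\le\max(1,(\varepsilon\|a\|)^{1/p})$.

We have $\delta a=-\delta c$, and Cauchy's estimate gives $|\delta c|\le\|c\|/\varepsilon$. Hence
$$\varepsilon\|a\|\le\max\bigl(1,(\varepsilon\|a\|)^{1/p}\bigr),$$
which forces $\varepsilon\|a\|\le1$. Since $a_0(0)=0$, we get $|a_0|<1$ on $|z|<\varepsilon^{1/p^{m-1}}$. The torsor $w^p-w=a_0$ is trivial there.
\end{proof}

\begin{prop}\label{tsuzuki}
Let $\mathbb T$ be a lisse sheaf of free $\Z_p$-modules on the open unit disc. Suppose that it is trivial modulo $p^3$, and $\varepsilon$-trivial for some $\varepsilon\in(0,1)$. Then it is trivial.
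\end{prop}
\begin{proof}
Suppose that $\mathbb T/p^m$ is trivial on a closed disc $D(a,r)$. There the monodromy of $\mathbb T/p^{2m}$ has the form $1+p^m\chi$, and the entries of $\chi$ are characters with values in $\Z/p^m$. By \ref{witt}, $\mathbb T/p^{m+1}$ is trivial on $D(a,r')$ for every $r'<r\varepsilon^{1/p^{m-1}}$.

Start with $m=3$, any center $a$ over any extension, and any $r<1$. Since $\sum_{m\geq3}p^{1-m}\le1/2$, the sheaf $\mathbb T$ is $\varepsilon'$-trivial for every $\varepsilon'<\varepsilon^{1/2}$. Repeating this, we find that it is $\varepsilon'$-trivial for every $\varepsilon'<1$.
\end{proof}

\subsection{Potential solvability}

\begin{empt}\label{FF}
A $\varphi$-module over the extended Robba ring of a perfectoid algebra of characteristic $p$ is the same as a vector bundle on the relative Fargues--Fontaine curve \cite[\S6.3]{KL}. We use three facts about these bundles \cite[II.2.5, II.2.19, II.2.20]{FS}.
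\begin{enumerate}[(a)]
\item Over a perfectoid field, a bundle has a Harder--Narasimhan filtration. The piece $\mathrm{gr}^\mu$ of slope $\mu$ defines a $p$-adic local system $\mathbb V_\mu=\mathcal Hom(\cO(\mu),\mathrm{gr}^\mu)$. It becomes constant over a given base exactly when $\mathbb V_\mu$ becomes trivial.
\item Over a connected base, the automorphisms of $\cO(\mu)^{\oplus m}$ are constant.
\item Over an affinoid perfectoid base, $H^1(\cO(\mu))=0$ for $\mu>0$.
\end{enumerate}
\end{empt}

\begin{thm}\label{point}
For every $y\in X^\an$ there is a cover of $X$ on which $E$ is solvable at all points above $y$.
\end{thm}
\begin{proof}
1) We may suppose $y\notin X(C)$. Lift $y$ to the overconvergent Witt vectors of the completed perfection of $\mathcal H(y)$. Pulling back $E$ gives a bundle $\mathcal G$ as in \ref{FF}. Choose Galois stable lattices in the $\mathbb V_\mu$. By Krasner's lemma, after passing to a cover we may suppose them trivial modulo $p^3$.

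Let $\D$ be an open unit disc with image $\{y\}$. The field $\mathcal H(y)$ maps isometrically to the functions on any closed subdisc $D$. Let $\mathcal G_D$ be the pullback of $\mathcal G$ to the perfection of $D$. By Taylor's formula, it is also the bundle obtained from the module $M$ of \ref{frames}.

2) Let $\beta>\sup b$, and let $a$ be a point of $\D$ over any extension. Apply the maximum principle on a disc $v(z)\geq\rho\alpha$ with $0<\alpha\le\min(1,v(a))$. It shows that the horizontal sections at $[a]$ converge on $v(z-[a])\geq\rho(\beta+1)$, for all $\rho\le\rho_0$. Use $z-[a]$ as coordinate. Frobenius preserves horizontality and commutes with evaluation at the center. So these sections make $\mathcal G$ constant on the disc of center $a$ and radius $\varepsilon=p^{-\beta-1}$.

Thus each $\mathbb V_\mu$ is $\varepsilon$-trivial on $\D$. By \ref{tsuzuki}, it is trivial.

3) Let $D'\subset D\subset\D$ be closed discs centered at $0$, with $D'$ of radius at most $\varepsilon$. By (a) and (c) of \ref{FF}, $\mathcal G_D$ is constant. Let $\gamma$ be an isomorphism to $\mathcal G_D$ from the pullback of its fiber at $0$, equal to the identity at $0$. Over $D'$ we also have the horizontal isomorphism $\tau$ of step 2. Write $\gamma=\tau T$.

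The automorphism $T$ preserves the Harder--Narasimhan filtration. By \ref{FF}(b), it is the identity on the graded pieces. Fix a small $\rho$ and extend scalars to $K_\rho$. In a basis adapted to the filtration, $T$ is then unipotent triangular. The entries of $\gamma$ and $T$ are series in the $z^j$ with $j\in\Z[1/p]_{\geq0}$, while $\tau$ involves only integral powers.

Let $\mathrm{pr}$ discard the nonintegral powers of $z$. It is linear over ordinary power series and commutes with restriction from $D$ to $D'$. Hence $\mathrm{pr}(\gamma)=\tau\,\mathrm{pr}(T)$, and $\mathrm{pr}(T)$ is still unipotent triangular. So $\det\mathrm{pr}(\gamma)=\det\tau=\det\gamma$ on $D'$. The outer equality extends to $D$, where $\det\gamma$ is invertible. Therefore $\mathrm{pr}(\gamma)$ is a basis of $M_\rho$ on the disc corresponding to $D$.

In this basis, the connection matrix on $D'$ is $\mathrm{pr}(T)^{-1}d\,\mathrm{pr}(T)$. It is strictly triangular on $D'$, hence on $D$. By successive integrations, $M_\rho$ is trivial on the open disc of the same radius. Since $D$ is arbitrary, $b=0$.
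\end{proof}

\section{Semistable reduction along the special fiber}
\subsection{Differential modules and models}

\begin{empt}\label{recall}
We recall some results on differential modules over a complete algebraically closed field $\Lambda$ of characteristic $0$ with residue field $k$. None of them needs a Frobenius structure. A module on an annulus is \emph{regular} if its intrinsic radius is $1$ everywhere.
\begin{enumerate}[(a)]
\item The logarithm of the intrinsic radius at $v(z)=w$ is piecewise affine in $w$, with rational slopes. Its value lies in $v(\Lambda^\times)+\Q w$ \cite[\S10.7, 11.3.2]{KedBook}. So if it vanishes at some $w\notin v(\Lambda^\times)$, then it vanishes near $w$.
\item Let $N$ be a module on an annulus whose intrinsic radius tends to $1$ as $|z|\to1^-$. Near this boundary there are a regular module $G$ and a module $N_0$ attached to a finite representation of $\operatorname{Gal}(k((z))^{\mathrm{sep}}/k((z)))$, such that $N$ is a quotient of $G^\vee\otimes N_0$ and $N_0$ is a quotient of $G\otimes N$. The slopes of $N_0$ are the ramification breaks of the representation. In particular, $N$ becomes regular over a finite separable extension of $k((z))$ \cite[22.1.4]{KedBook}, \cite[\S\S1.4--1.6]{KedFam}.
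\item All the radii of convergence of a module on a disc are constant near a point of type $4$ \cite[\S4]{KedLoc}.
\item A regular module of rank $n$ on a closed annulus of positive width has an exponent $\kappa\in\Z_p^n$. This means that there are sections $e_{j,m}$ with $\zeta^*e_{j,m}=\zeta^{\kappa_j}e_{j,m}$ for $\zeta^{p^m}=1$, of norm at most $p^{O(m)}$, whose determinant has norm at least $p^{-O(m)}$ at all Gauss points. Here $\zeta^*$ is the Taylor action of $z\mapsto\zeta z$. Two exponents are \emph{weakly equivalent}: for every $m$, up to a permutation, they differ modulo $p^m$ by integers of size $O(m)$. A regular module on an open annulus is unipotent if it has an integral exponent on some closed subannulus of positive width \cite[\S\S13.5, 13.6]{KedBook}, \cite[\S1.2]{KedFam}.
\end{enumerate}
\end{empt}

\begin{empt}\label{models}
A \emph{model} of $X$ over $L$ is a projective flat curve $\X$ over $W[[u]]$ with disjoint marked sections in its smooth locus, subject to two conditions. Its reduction modulo $p$ is a strictly semistable model of $\overline X_L$, marked by $\overline X\setminus X$. Near each node, $\X$ is \'etale over $xx'=u$.

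Models exist after a finite extension, since marked nodal curves are unobstructed. We may require the reduction to dominate a given model. We may also require a given point of type $2$ to be a \emph{vertex}, that is, to correspond to a component of the special fiber. The nodes and the marked points are called \emph{special}.

Let $\X_A$ be the induced family of rigid curves over $A$. For small $\rho$, the map $t\mapsto[t]$ gives a $K_\rho$-point of $A$, lying above the Gauss point $|t|=p^{-\rho}$. Let $\X_\rho$ be the fiber there. The module $M_\rho$ attached to a residue class of $X^\an$ is the restriction of $E$ to the corresponding residue class of $\X_\rho$.

We call $E$ \emph{unipotent at infinity} if $\widehat E$ has unipotent monodromy along $\overline X\setminus X$. By the local monodromy theorem over $\E$, this holds on some cover, and then on all further covers. Unipotence descends from $\E$ to $\Ed$ (\cite[3.42]{LP}, \cite[\S\S3--6]{Liu1}). So $E$ then extends canonically to a bundle $\M$ with logarithmic connection on $\X\otimes\Ed_L$, unipotent on the residue discs of the marked sections.
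\end{empt}

\begin{lem}\label{vertex}
Suppose that $E$ is solvable at a vertex $y$. After shrinking $A$, its connection is convergent on the tube in $\X_A$ of the nonspecial points of the corresponding component. That is, its Taylor series in an \'etale coordinate has radius of convergence $1$.
\end{lem}
\begin{proof}
The residue disc of a $C'$-point above $y$ has image $\{y\}$. Apply \ref{break} to this disc. For all small irrational $\rho$, we find that the radius is $1$ at the Gauss point of $\X_\rho$ attached to the component. Over a closed subannulus of $A$, the supremum norm on the tube of an affine open is the maximum of two such Gauss norms.
\end{proof}

\subsection{From points to neighborhoods}

\begin{prop}\label{everywhere}
There is a cover of $X$ on which $E$ is unipotent at infinity and solvable at every point.
\end{prop}
\begin{proof}
We may suppose $E$ unipotent at infinity. The space $\overline X^\an$ is compact, and finitely many covers are dominated by one. So it suffices to find, for each $y\in\overline X^\an$, a cover on which $E$ is solvable above a neighborhood of $y$.

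1) Suppose $y$ has type $1$. If $y\in X$, then $E$ is solvable on a small disc, by the estimate in step 2 of \ref{point}. If $y\notin X$, then $M_\rho$ is unipotent on every subannulus of the punctured residue disc. In both cases \ref{transfer}(a) applies.

In the remaining cases we may suppose that $E$ is solvable at $y$. This follows from \ref{point}, since finite maps are closed.

2) Suppose $y$ has type $3$. It is the Gauss point $v(z)=\alpha$ of an annulus in $X^\an$, with $\alpha\notin\Q$. We have $b(\alpha)=0$ by \ref{transfer}(c). Choose a small irrational $\rho$ with $\rho\alpha\notin\Q+\rho\Q$. Then \ref{recall}(a) shows that $b=0$ near $\alpha$.

3) Suppose $y$ has type $2$, and make it a vertex. By \ref{vertex} and step 1, $E$ is solvable at the points of the adjacent residue discs and punctured discs. There remain finitely many annuli. Let $z$ be a coordinate on one of them, with $|z|\to1$ towards $y$. Fix a small irrational $\rho$.

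By \ref{vertex} and the continuity of the radius of convergence, \ref{recall}(b) applies to $M_\rho$. So $M_\rho$ becomes regular near the boundary after a separable substitution $z=Q(z_1)$, with $Q$ a polynomial over $k$. By the inequality in \ref{break}, $E$ is solvable on a thin annulus in the variable $z_1$.

Choose a cover whose residue fields above $y$, completed at the points above this node, contain $k((z_1))$. Consider the ring of integral Laurent series converging near one end of an annulus over $L$. It is henselian. Hence the thin annuli of the cover lying above ours map to the $z_1$-annulus. We conclude by \ref{transfer}(a).

4) Suppose $y$ has type $4$. It lies in a residue disc $|z|<1$, where $z\in\overline F(X)$. It is the intersection of discs $D(a_m,r_m)$ with $r_m\downarrow r>0$. Let $C'$ be the completed algebraic closure of $\mathcal H(y)$ and put $a=z(y)$. The field $C'$ has value group $\Q$ and residue field $k$. The fiber of $y$ over $C'$ is $D(a,r)$. So $b$, computed with center $a$, vanishes at radius $r$.

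If $r\notin|C^\times|$, then $b$ vanishes at a larger radius, as in step 2. We conclude by \ref{transfer}(b). So suppose $r=|c|$ with $c\in\overline F$. Fix a small irrational $\rho$ with $r^\rho>1/p$. Let $\Lambda$ be the completed algebraic closure of $K_\rho(C)$.

i) \emph{The discs $D([a_m],r_m^\rho)$ define a point $y_\rho$ of type $4$ over $\Lambda$.} They are nested, since the Teichm\"uller map is additive modulo $p$. The tilt $\Lambda^\flat$ is the completed algebraic closure of $C(p^\flat)$, because the untilt of this subfield contains all the elements $[c']$ with $c'\in C$.

Suppose a point of $\Lambda$ lies in all the discs. Reduction modulo $p$ gives an element $\beta\in\Lambda^\flat$ in all the $D(a_m,r_m)$. We may take $\beta$ algebraic over $C(p^\flat)$. Now $C(\beta)$ is an immediate transcendental extension of $C$. So $p^\flat$ is algebraic over it, and $1/p\in|C^\times|^\rho$. This contradicts the irrationality of $\rho$.

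ii) Put $z_1=(z-[a])/[c]$. For $\gamma\in k$, let $\mathcal L_\gamma$ be the Dwork module with solution $\exp(\pi_0[\gamma]z/[c])$, where $\pi_0^{p-1}=-p$. It is defined over $\Lambda$. At the boundary $|z_1|\to1^+$, it corresponds to the character $\chi_\gamma$ of $w^p-w=\gamma z_1$.

The radii of $M_\rho\otimes\mathcal L_\gamma$ at $y_\rho$ are at least $r^\rho$. By \ref{recall}(c) they are constant nearby. At a Gauss point of slightly larger radius, each intrinsic radius is therefore $1$ or $|z_1|^{-1}$. So all slopes of $M_\rho\otimes\mathcal L_\gamma$ at this boundary lie in $\{0,1\}$.

iii) Let $\tau$ be the representation which \ref{recall}(b) attaches to $M_\rho$ at this boundary. By ii), all breaks of $\tau\otimes\chi_\gamma$ lie in $\{0,1\}$, for every $\gamma$. In particular, the ramification group $G^{1+}$ acts trivially. The group $G^1/G^{1+}$ is central in wild inertia modulo $G^{1+}$, and its characters are the $\chi_\gamma$. On the $\chi_\gamma$-eigenspace, $\tau\otimes\chi_\gamma^{-1}$ has breaks less than $1$, hence equal to $0$. So wild inertia acts on $\tau$ by a sum of characters $\chi_\gamma$.

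These characters die on a cover $Q(w)=z_1$, where $Q$ is a separable additive polynomial over $k$. On it, $M_\rho$ is regular for $|w|$ slightly larger than $1$. Over $C'$, a translation of $w$ identifies $Q(w)=(z-a)/c$ with $Q(w)=z/c$, and the latter is defined over $\overline F$. The preimage of our residue disc is again a disc. By \ref{break} and \ref{transfer}(b), $E$ is solvable on a disc $|w|<1+\epsilon$. This disc is the preimage of a neighborhood of $y$.
\end{proof}

\subsection{Unipotence at the nodes}
The next lemma carries out Dwork's construction of exponents with a parameter. Compare the relative results of \cite{KedFam}.

\begin{lem}\label{node}
Suppose that $E$ is solvable on the annulus of a node $xx'=u$ of a model, and put $d=q^{n!}-1$.
\begin{enumerate}[(a)]
\item For small $\rho$, the module $M_\rho$ becomes unipotent after adjoining $x^{1/d}$.
\item Suppose that $M_\rho$ is unipotent for all small $\rho$. After shrinking $A$, the restriction of $E$ to $\{|u|<|x|<1\}\subset\X_A$ is $\Psi\otimes\cO$. Here $\Psi=\ker(x\partial_x)^n$ is a vector bundle on $A$.
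\end{enumerate}
\end{lem}
\begin{proof}
Shrink $A$ so that the fibers over its Gauss points are regular. Let $B$ be a product of closed annuli in $u$ and $x$, contained in the tube of the node. Its Gauss points form a rectangle. The logarithm of the norm of a section is convex on this rectangle, and the supremum norm is attained at a corner. In particular, $\zeta^*$ is defined on $B$ for every $p$-power root of unity $\zeta$. By the Dwork--Robba bound at the corners, its norm is at most $p^{O(m)}$ if $\zeta^{p^m}=1$.

(a) Choose sections $e_1,\dots,e_n$ which form a basis at an interior point $\eta$ of the rectangle. Put
$$e_{j,m}=p^{-m}\sum_{\zeta^{p^m}=1}\zeta^{-\kappa_j}\zeta^*e_j .$$
The determinant at level $m$ is the sum of the determinants at level $m+1$, taken over the lifts of $\kappa\bmod p^m$. So we can choose $\kappa\in\Z_p^n$ such that its norm at $\eta$ never decreases. By convexity and the upper bound, this norm is at least $p^{-O(m)}$ on compact subsets of the interior of the rectangle. Thus $\kappa$ is an exponent for all nearby fibers. The weak equivalence class of the exponent is therefore independent of $\rho$.

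By Frobenius, $\kappa$ is weakly equivalent to $q\kappa$. Iterate the permutation at level $m$ a total of $n!$ times. We find that $d\kappa_j$ is congruent modulo $p^m$ to an integer of size $O(m)$. Two consecutive such integers are congruent modulo $p^m$, so they are eventually equal. Hence $d\kappa\in\Z^n$, and \ref{recall}(d) applies.

(b) Put $\Pi_m=p^{-m}\sum_{\zeta^{p^m}=1}\zeta^*$. In a unipotent fiber, $\zeta^*$ fixes $\ker(x\partial_x)^n$, because $\log\zeta=0$. So $\Pi_m$ converges pointwise to the constant term of the Laurent expansion. Hence $\Pi_m(e)$ is Cauchy at the four corners, for every section $e$ on $B$.

The limit is a continuous projector $\Pi$, linear over the functions of $u$. The following identities hold at the corners, and so on $B$:
$$(x\partial_x)^n\Pi=0,\qquad \Pi x^j\Pi=0\quad(j\ne0),\qquad e=\sum_jx^j\,\Pi(x^{-j}e).$$
So the module consists of the convergent Laurent series with coefficients in $\Psi=\operatorname{im}\Pi$. Restriction to a section $x=\text{constant}$ shows that $\Psi$ is finite projective. It is the kernel of $(x\partial_x)^n$, so these modules glue as $B$ varies.
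\end{proof}

\begin{thm}\label{ssr}
There are a cover $X'$ of $X$, a model $\X$ of $X'$ and an annulus $A$ with the following properties.
\begin{enumerate}[(a)]
\item The pullback of $E$ is unipotent at infinity. Let $\M$ be its logarithmic extension.
\item $\M$ is convergent on the tube in $\X_A$ of the nonspecial points.
\item On the tube of each node, $\M=\Psi\otimes\cO$ for a vector bundle $\Psi$ on $A$, on which $x\partial_x$ acts by a nilpotent endomorphism $N$.
\end{enumerate}
\end{thm}
\begin{proof}
Take a cover as in \ref{everywhere} and a model of it. For each node, adjoin a $d$th root of a rational function which is a coordinate on its annulus. Let $X'$ be a cover containing these roots. Let $\X$ be a model of $X'$ whose reduction dominates that of the first model. Then (a) holds, and (b) follows from \ref{vertex}.

The annulus of a node of $\X$ maps into a residue class of the first model. If this class is a disc, then $M_\rho$ is trivial on it. If it is a punctured disc, then $M_\rho$ is unipotent on it. If it is an annulus, then the map factors through the $d$th root of its coordinate, and \ref{node}(a) applies. In each case the pullback of $M_\rho$ is unipotent. So (c) follows from \ref{node}(b).
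\end{proof}

\section{Separation of the variables}
\subsection{A family of connections on the special fiber}
We return to a general $\V$, and we suppose that $(\X,\M)$ is as in \ref{ssr}. The divisor $u=0$ is a union of smooth projective $\V$-curves $Y_i$. They carry special sections, given by the nodes and the marked points.

\begin{empt}[Charts]
Cover the special fiber of each $Y_i$ by affine opens $U$. We require that each $U$ contain at most one special point, and that each special point lie in only one $U$. Choose a function $x$ on $\X$ near $U$ which restricts to an \'etale coordinate on $Y_i$. If $U$ contains a marked point, let $x$ be an equation of the marked section. For the two branches of a node, use functions $x,x'$ with $xx'=u$.

By \'etaleness, the completion of $\X$ along $U$ has a unique retraction onto that of $Y_i$ which preserves $x$. Let $U_K$ be the tube of $U$ in $Y_i$. The retraction identifies the tube of $U$ in $\X_A$ with $U_K\times A$. If $U$ contains a node, it identifies it with the part $|x|>|u|$ of $U_K\times A$. On an overlap, two identifications differ by an automorphism over $A$ which is the identity modulo $u$. Let $\phi_U$ be the Frobenius lift on $U_K$ with $x\mapsto x^q$.
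\end{empt}

\begin{empt}
For a rigid $K$-space $B$, an object of $\mathcal C(B)$ consists of the following data.
\begin{enumerate}[(a)]
\item For each $i$, a bundle $\cF_i$ on $Y_{i,K}\times B$ with a connection relative to $B$. The connection is logarithmic along the special sections and convergent on the tube of the nonspecial points.
\item For each node, an isomorphism between the restrictions to its two sections.
\end{enumerate}
Morphisms are horizontal maps compatible with (b). Let $\psi\colon B'\to B$ be $\sigma^m$-semilinear. The pullbacks by the maps $\phi_U^m\times\psi$ glue by Taylor's formula, and the $\phi_U$ preserve the special sections. We get a functor $(\phi^m\times\psi)^*\colon\mathcal C(B)\to\mathcal C(B')$, compatible with composition.
\end{empt}

\begin{prop}\label{family}
There is an object $\cF$ of $\mathcal C(A)$, functorial in $\M$, with the following properties.
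\begin{enumerate}[(a)]
\item Near the boundary of $A$, there is an isomorphism $(\phi\times\sigma)^*\cF\simeq\cF$.
\item For every $B\to A$, we have $\End(\cF_B)=\End(\M_B)$.
\item $\cF$ and $\M$ have the same restriction to each marked section, compatibly with Frobenius.
\end{enumerate}
\end{prop}
\begin{proof}
1) Transport $\M$ by the charts. At a node, extend it to the whole disc $|x|<1$ as $\Psi\otimes\cO$, with residue $N$. On overlaps, glue by Taylor's formula, which converges by \ref{ssr}(b). This defines the $\cF_i$. Both restrictions at a node are $\Psi$. From the branch of $x$ to that of $x'$, we glue them by
$$g=\exp(-\lambda N).$$

2) In a chart, $\phi_U\times\sigma$ is the Frobenius lift on $\X_A$ with $x\mapsto x^q$. Indeed, both maps reduce to Frobenius and have the same effect on $x$ and $u$. So the Frobenius structure gives local isomorphisms as in (a). They preserve $\Psi$, so they extend over the discs that we have added. They glue by the cocycle property of Taylor's formula.

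It remains to check the compatibility with $g$. Let $\varphi_1,\varphi_2$ be the semilinear operators on $\Psi$ given by the two branches. We have $N\varphi_1=q\varphi_1N$. The lift with $x'\mapsto x'^q$ sends $x$ to $cx^q$, where $c=\sigma(u)/u^q$. Taylor's formula gives
$$\varphi_2=\sum_m\frac{(\log c)^m}{m!}\,\varphi_1N^m=\exp\bigl(q^{-1}(\log c)N\bigr)\,\varphi_1 .$$
Using (\ref{lambda}), we get
$$\varphi_2\,g=\exp\bigl(q^{-1}(\log c-\sigma(\lambda))N\bigr)\,\varphi_1=g\,\varphi_1 .$$
This proves (a). Part (c) holds by construction.

3) Horizontal maps commute with Taylor isomorphisms. At a node, the horizontal endomorphisms on the annulus, or on either disc, are the endomorphisms of $\Psi$ which commute with $N$. They commute with $g$. This proves (b).
\end{proof}

\subsection{The obstruction class comes from global endomorphisms}

\begin{thm}\label{key}
Let $E$ be a coefficient on a smooth geometrically connected curve $X$, and let $S$ be a finite set of closed points. Let $\mathcal N$ be a finite set of endomorphisms of $E$ which commute with Frobenius, and let $P\subset\End(E)$ be its commutant. After a finite extension of $F$, there is a class $\theta\in H_\varphi(P)$ whose image in $H_\varphi(\End E_s)$ is $\theta(E_s)$, for every $s\in S$.
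\end{thm}
\begin{proof}
1) Apply \ref{ssr} to $X\setminus S$. We get a cover $X'\to X_L$ with group $G$, and a model on which the points above $S$ are marked. Let $P'$ be the commutant of $\mathcal N$ on $X'$, and let $\cF$ be as in \ref{family}. From now on, all morphisms are required to commute with $\mathcal N$.

The sections of a vector bundle on a projective flat family are represented, after any base change, by the linear forms on a coherent sheaf \cite[7.7.6]{EGA}. The same holds for the sections which satisfy linear conditions functorial in the base. Apply this first to the endomorphisms of $\M$, which is algebraic over $\Ed_L$ by formal GAGA. Since $\Ed_L$ is a field, the coherent sheaf is free after shrinking $A$. With \ref{family}(b), we get
$$\End(\cF_B)=P'\otimes\cO(B)\qquad\text{for every }B\to A .$$

2) In the same way, there is a coherent sheaf $\mathcal Q$ on $A\times A$ such that
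$$\Hom_{\mathcal C(B)}(p_1^*\cF,p_2^*\cF)=\Hom(\mathcal Q_B,\cO_B)\qquad\text{for every }B\to A\times A .$$
Its fibers on the diagonal have dimension $\dim P'$. By \ref{family}(a), we have $a^*\cF\simeq(\phi^m\times(\sigma^m\circ a))^*\cF$. So $a^*\cF\simeq a'^*\cF$ whenever $(a,a')\in\Sigma$. The fibers of $\mathcal Q$ on $\Sigma$ therefore also have dimension $\dim P'$.

By \ref{dense}, this number is the generic rank of $\mathcal Q$. Hence $\mathcal Q$ is locally free in a neighborhood of the diagonal.

3) Since $A$ is quasi-Stein, the identity of $\cF$ extends to an isomorphism $p_1^*\cF\simeq p_2^*\cF$ on the first infinitesimal neighborhood of the diagonal. Call it $\nabla$. Pulling it back by Frobenius gives a second such isomorphism $\varphi(\nabla)$. Their difference lies in $P'\otimes\Omega$. Let $\theta'\in H_\varphi(P')$ be its class.

Restrict to the section through a point $s'$ above $s\in S$. By \ref{family}(c), $\nabla$ becomes a connection on $E_s\otimes\R_L$, and $\varphi(\nabla)$ becomes its Frobenius transform. So the value of $\theta'$ at $s'$ is $\theta(E_s)$.

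4) We have $P'^G=P\otimes\Ed_L$. By base change, this can be checked over $\E_L$. There it follows from \'etale descent on a dense open, since restriction to a dense open is fully faithful \cite[5.2.1]{KedSS}. The average of $\theta'$ under $G$ is the required class.
\end{proof}

\section{The monodromy theorem}
\subsection{Rigidity and cohomology}

\begin{lem}\label{inj}
Let $X$ be smooth and geometrically connected, and let $s$ be a rational point. If $E_s$ is quasi-unipotent, then $H_\varphi(\End E)\to H_\varphi(\End E_s)$ is injective.
\end{lem}
\begin{proof}
Evaluation at $s$ is an injection of vector spaces over $\Ed$. So its extension to $\R$ has saturated image. By \ref{sub}, this image is a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We make finite extensions of $F$ freely.

1) Two closed points of $X$ are joined by a chain of images of smooth curves. So for the first assertion, we may suppose that $X$ is a smooth curve. Suppose that $E_s$ is quasi-unipotent. Apply \ref{key} with $S=\{s,s'\}$ and $\mathcal N=\emptyset$. By \ref{crit} and \ref{inj}, we have $\theta=0$. Hence $\theta(E_{s'})=0$.

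2) Let $X$ be a smooth curve. The group $H^0$ is a submodule of a fiber, so it is quasi-unipotent by \ref{sub}. The group $H^2$ vanishes if $X$ is affine. Otherwise it is dual to a Tate twist of $H^0(X,E^\vee)$. The group $H^1$ injects into that of a dense affine open, as one sees over $\E$. By \ref{sub}, it remains to treat $H=H^1_{\mathrm{rig}}(X/\Ed,E)$ when $X$ is affine.

3) Choose a linear section $h\mapsto\omega_h$ from $H$ to the $E$-valued differential forms. Write $\varphi(\omega_h)=\omega_{\varphi h}+\nabla m_h$ for $h$ in a basis. On $E\oplus(H\otimes\cO)$, let the connection send $h$ to $\omega_h$, and let Frobenius send $h$ to $\varphi h+m_h$. Overconvergence of connections is stable under extensions. So we get an exact sequence of coefficients
$$0\to E\to\widetilde E\to H\otimes\cO\to0$$
whose connecting map $H\to H^1(X,E)$ is the identity.

Apply \ref{key} to the direct sum of the three terms. Let $\mathcal N$ consist of the three projectors and the two arrows. Then $P$ is the algebra of endomorphisms of the sequence. The image of $\theta$ in $H_\varphi(\End E)$ has value $\theta(E_s)=0$ at $s$, so it vanishes by \ref{inj}. The image of $\theta$ in $H_\varphi(\End H)$ is $\theta(H)$. But $P\to\End H$ factors through the action of $\End(E)$ on cohomology. Hence $\theta(H)=0$.
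\end{proof}

\subsection{Irreducible coefficients}
We reduce to curves by a standard Lefschetz argument, which uses a family of curves through a fixed point (compare \cite{AE}).

\begin{lem}\label{line}
Let $N$ be an overconvergent $F$-isocrystal on $X/\E$, with $X$ smooth and connected of positive dimension. There is a smooth curve $Z\subset X$ such that $\dim H^0(Z,N)=\dim H^0(X,N)$.
\end{lem}
\begin{proof}
Shrinking $X$ does not change $H^0$ \cite[5.2.1]{KedSS}. So we may suppose that $X$ is finite \'etale over $\mathbb A^r$ \cite{KedEt}. By pushing forward, we may suppose that $X=\mathbb A^r$.

Consider $\mu\colon\mathbb A^1\times\mathbb A^{r-1}\to\mathbb A^r$, given by $\mu(z,\tau)=(z,z\tau)$. Over a dense open $T\subset\mathbb A^{r-1}$, the relative $H^0$ and $H^1$ of $\mu^*N$ are overconvergent $F$-isocrystals \cite[\S7.3]{KedFin}. They are the cohomology of a complex of two flat modules, and they are projective. So they commute with passage to the fibers.

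Restriction to $z=0$ embeds the relative $H^0$ in a constant isocrystal. So it is constant. For $\tau\in T(F)$, a horizontal section on the line $Z=\mu(\mathbb A^1\times\tau)$ therefore extends to $\mathbb A^1\times T$. Now $\mu$ is an open immersion on $z\neq0$. So the section comes from $\mathbb A^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $n$ be the rank of $E$.

1) We claim that $\theta(E_s)=c\cdot\mathrm{id}$ for some closed point $s$ and some $c\in H_\varphi(\R_L)$, after a finite extension. If $X$ is a point, then $n=1$ and this is clear. Otherwise, apply \ref{line} to $\widehat E\otimes\widehat E^\vee$. We get a smooth curve $Z$ on which $\widehat E$ has only scalar endomorphisms. Then $Z$ is geometrically connected and $\End(E|_Z)=\Ed$. The claim follows from \ref{key}.

Taking traces, we get $nc=\theta(\det E_s)$. So $E_s$ is quasi-unipotent as soon as $\det E_s$ is. By Theorem \ref{B}, all fibers are then quasi-unipotent. This applies when $\det E$ has finite order, since a nonzero multiple of $\theta(\det E_s)$ vanishes.

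2) In general, Frobenius acts on a basis of $\det E_s$ by $\pi^ja$, where $a$ is a unit of the integer ring of $\Ed_L$. Fix a large integer $m$. After a finite separable extension and a change of basis, we may suppose that $a\equiv1\bmod\pi^m$. This integer ring is henselian, so $a$ has an $n$th root. Twist $E$ by the $\varphi$-module of rank one with Frobenius $a^{-1/n}$. Then $\det E_s$ is constant, and step 1 applies.
\end{proof}

\begin{ex}\label{example}
Let $p$ be odd, $\V=W$ and $q=p$. Let $T=\mathbb G_m/t^{\Z}$ be the Tate curve. Its first cohomology has a basis formed by $\omega=dz/z$ and $\eta=t\nabla_{d/dt}\,\omega$, with $\varphi\omega=p\omega$ \cite[Appendix 2]{Katz}.

Let $X$ be the complement of the branch locus in $T/\{\pm1\}$. Let $\chi$ be the nontrivial isocrystal of rank one attached to this double cover. Then $H^1(X,\chi)=H^1(T)$. So $\omega$ defines a nonsplit extension of coefficients
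$$0\to\chi\to E\to\cO(-1)\to0 .$$
The isocrystal $\widehat E$ has only scalar endomorphisms, and $\det E=\chi(-1)$. By the proof above, all fibers of $E$ are quasi-unipotent.

Let $D$ be a nonzero $\varphi$-module over $\Ed$. Suppose that the connection of $E\otimes D$ extends to an integrable connection which includes $d/dt$. This connection preserves the isotypic subobject $\chi\otimes D$. So the connecting map $D(-1)\to H^1(T)\otimes D$, which is $m\mapsto\omega\otimes m$, is horizontal. This forces $\eta\otimes m\in\omega\otimes D$, which is false. So no twist of $E$ is an absolute coefficient.
\end{ex}

\begin{thebibliography}{Ked22b}
\bibitem[AE19]{AE} T.~Abe and H.~Esnault. A Lefschetz theorem for overconvergent isocrystals with Frobenius structure. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019).
\bibitem[Car26]{Caro} D.~Caro. Arithmetic $\mathcal D$-modules over Laurent series fields: the relative case. arXiv:2608.21015.
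\bibitem[DMY26]{DMY} H.~Diao, Y.~S.~Moon and Z.~Yao. A $p$-adic monodromy theorem for curves. arXiv:2609.11106.
\bibitem[Du26]{Du} H.~Du. $p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy. arXiv:2612.02411.
\bibitem[FS21]{FS} L.~Fargues and P.~Scholze. Geometrization of the local Langlands correspondence. arXiv:2102.13459.
\bibitem[Gro63]{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie. \emph{Publ. Math. IH\'ES} 17 (1963).
\bibitem[Kat73]{Katz} N.~M.~Katz. $p$-adic properties of modular schemes and modular forms. In \emph{Lecture Notes in Math.} 350, Springer, 1973.
\bibitem[Kat89]{Kato} K.~Kato. Swan conductors for characters of degree one in the imperfect residue field case. \emph{Contemp. Math.} 83 (1989).
\bibitem[Ked05]{KedEt} K.~S.~Kedlaya. More \'etale covers of affine spaces in positive characteristic. \emph{J. Algebraic Geom.} 14 (2005).
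\bibitem[Ked06]{KedFin} K.~S.~Kedlaya. Finiteness of rigid cohomology with coefficients. \emph{Duke Math. J.} 134 (2006).
\bibitem[Ked07]{KedSS} K.~S.~Kedlaya. Semistable reduction for overconvergent $F$-isocrystals, I. \emph{Compos. Math.} 143 (2007).
\bibitem[Ked15]{KedLoc} K.~S.~Kedlaya. Local and global structure of connections on nonarchimedean curves. \emph{Compos. Math.} 151 (2015).
\bibitem[Ked22a]{KedBook} K.~S.~Kedlaya. \emph{$p$-adic differential equations}. Second edition, Cambridge University Press, 2022.
\bibitem[Ked22b]{KedFam} K.~S.~Kedlaya. Monodromy representations of $p$-adic differential equations in families. arXiv:2209.00593, version of May 2025.
\bibitem[KL15]{KL} K.~S.~Kedlaya and R.~Liu. Relative $p$-adic Hodge theory: foundations. \emph{Ast\'erisque} 371 (2015).
\bibitem[Liu26a]{Liu1} Y.~Liu. Semistable reduction theorem for overconvergent $F$-isocrystals over Laurent series fields. arXiv:2604.17799.
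\bibitem[Liu26b]{Liu2} Y.~Liu. Overholonomicity of overconvergent $F$-isocrystals over Laurent series fields. arXiv:2611.08193.
\bibitem[LP16]{LP} C.~Lazda and A.~P\'al. \emph{Rigid cohomology over Laurent series fields}. Springer, 2016.
\bibitem[LZ17]{LZ} R.~Liu and X.~Zhu. Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems. \emph{Invent. Math.} 207 (2017).
\bibitem[Pet23]{Pet} A.~Petrov. Geometrically irreducible $p$-adic local systems are de Rham up to a twist. \emph{Duke Math. J.} 172 (2023).
\bibitem[Tsu98]{Tsu} N.~Tsuzuki. Finite local monodromy of overconvergent unit-root $F$-isocrystals on a curve. \emph{Amer. J. Math.} 120 (1998).
\end{thebibliography}
\end{document}
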